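\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\title[Uniform hypergraphs without regular subgraphs]
{Uniform hypergraphs without regular subgraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that an $n$-vertex $k$-uniform hypergraph with no $r$-regular
subgraph has at most $(1+o(1))\binom{n-1}{k-1}$ edges when $k>r\geq 2$, and that
the full star is the unique extremal example when $r\in\{3,4\}$, $r\mid k$,
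$k\geq 140r$ and $n$ is large. We give a short proof of both results and of the
accompanying stability statement. The only theorem we quote is the
Erd\H{o}s--Rado sunflower lemma. The same proof gives the exact result for every
$r$ and all large multiples $k$ of $r$, as Kim conjectured.
\end{abstract}

\maketitle

\section{Introduction}

How many edges force an $r$-regular subgraph? For $n$-vertex graphs and fixed
$r\geq 3$, Pyber~\cite{Py} showed that $O(n\log n)$ edges are enough, and Pyber,
R\"odl and Szemer\'edi~\cite{PRS} showed that $\Omega(n\log\log n)$ are needed.
Janzer and Sudakov~\cite{JS} proved that the second bound has the right order.

For $k$-uniform hypergraphs the natural obstruction is the \emph{full $k$-star},
formed by the $\binom{n-1}{k-1}$ sets of size $k$ through one vertex. For $r=2$
and large $n$, Mubayi and Verstra\"ete~\cite{MV} proved that it is the unique
extremal example when $k\geq 4$ is even, and Han and Kim~\cite{HK} settled the
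case of odd $k$. Huang, Ma and Yang~\cite{HMY} recently solved the corresponding
problem for generalized $4$-cycles, which are particular $2$-regular
hypergraphs, when $k\geq4$. Non-uniform and linear hypergraphs are treated in
\cite{KK} and \cite{JST}, respectively. For general $r$, Kim~\cite{Kim} obtained
an asymptotic bound with a stability statement, and he found the exact answer
for $r\in\{3,4\}$ when $k$ is a large multiple of $r$.

We give a short proof of Kim's two main theorems, each in a stronger form.
Throughout, $r\geq2$ and $k\geq3$ are fixed integers, implicit constants depend
only on them, and
\[
\ell:=\lceil\log_2 r\rceil,\qquad \delta:=2^{1-\ell},\qquad
\gamma:=\delta/8=2^{-\ell-2}.
\]

\begin{theorem}\label{thm:asym}
Suppose that $k\geq \ell+1$, and that $k\geq4$ or $r=2$. If $H$ is an $n$-vertex
$k$-uniform hypergraph with no $r$-regular subgraph, then
$|H|\leq(1+O(n^{-\gamma}))\binom{n-1}{k-1}$. If in addition $k\geq2\ell+1$ and
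$|H|\geq(1-\varepsilon)\binom{n-1}{k-1}$ with $0\leq\varepsilon\leq1$, then some
vertex has degree at least $(1-2\varepsilon-O(n^{-\gamma}))\binom{n-1}{k-1}$.
\end{theorem}

\begin{theorem}\label{thm:exact}
Suppose that $r\mid k$ and $k/r\geq \ell\,(2^{\ell-1}+1)(2^{\ell+2}+1)$. For
sufficiently large $n$, an $n$-vertex $k$-uniform hypergraph with no $r$-regular
subgraph has at most $\binom{n-1}{k-1}$ edges, with equality if and only if it
is a full $k$-star.
\end{theorem}

Theorem~\ref{thm:asym} contains \cite[Theorem~1.1]{Kim}. Indeed, its first part
applies whenever $k\geq r+1$, and its second part whenever $k\geq2r+1$. Since
$\gamma>1/(8r)>1/(6r^2)$, the choice $\varepsilon=n^{-2/(3r^2)}$ gives a vertex
of degree at least $(1-n^{-1/(6r^2)})\binom{n-1}{k-1}$ for large $n$. For
$r\in\{3,4\}$ the condition in Theorem~\ref{thm:exact} reads $k\geq102r$, so
that theorem contains \cite[Theorem~1.2]{Kim}, which asks for $k\geq140r$. For
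$r\geq5$ it proves \cite[Conjecture~6.1]{Kim}.

We keep the plan of \cite{MV,Kim}: find a small set meeting most edges, pass to
a single vertex, and then remove the error. Each step becomes shorter. In
Section~\ref{sec:prelim} we run the matching count of Mubayi and Verstra\"ete
separately on each dyadic range of degrees. This yields a much smaller set, so
that we need neither Kostochka's sunflower bound~\cite{Kos} nor a case analysis
on $k$. In Sections~\ref{sec:size} and~\ref{sec:structure} one second moment
estimate gives both parts of Theorem~\ref{thm:asym}, in place of the subgraph
counts of \cite{Kim}. In Section~\ref{sec:exact} we prove
Theorem~\ref{thm:exact}. Here Kim used the bound of Pikhurko and
Verstra\"ete~\cite{PV} for generalized $4$-cycles, which confined him to
$r\leq4$, together with a case of the Erd\H{o}s matching conjecture~\cite{FRR}.
We observe that the disjoint pairs supplied by \cite{PV} are not needed:
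overlapping sets work equally well, and the Cauchy--Schwarz inequality provides
them. Section~\ref{sec:remarks} records what remains open.

\section{Preliminaries}\label{sec:prelim}

We identify a hypergraph $H$ with its set of edges, and write $V$ for its vertex
set and $d(x)$ for the degree of $x$. An \emph{$r$-regular subgraph} is a
nonempty set of edges covering each vertex either $0$ or $r$ times. We always
assume that $n=|V|$ is sufficiently large.

The following configuration, versions of which appear throughout \cite{Kim}, is
our main source of regular subgraphs.

\begin{observation}\label{obs:swap}
Let $X,Y,U$ be pairwise disjoint sets with $X\neq\emptyset$, and let
$P_1,\dots,P_r$ be distinct subsets of $U$. If $X\cup P_i$ and
$Y\cup(U\setminus P_i)$ are edges of $H$ for all $i$, then $H$ has an
$r$-regular subgraph.
\end{observation}

\begin{proof}
These $2r$ edges are distinct, and for each $i$ the two edges with index $i$
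partition $X\cup Y\cup U$.
\end{proof}

We find the sets $P_i$ by the box lemma of Erd\H{o}s~\cite{Erd}, whose standard
proof we include. A \emph{box} in $\Omega^j$ is a product of $j$ two-element
subsets of $\Omega$.

\begin{lemma}\label{lem:box}
If $|\Omega|=N$ and $F\subseteq\Omega^j$ contains no box, then
$|F|/N^j\leq2N^{-2^{1-j}}$.
\end{lemma}

\begin{proof}
If $j=1$, then $|F|\leq1$. For $j\geq2$, choose $x,y\in\Omega$ and
$z\in\Omega^{j-1}$ uniformly and independently. When $x\neq y$, the set of $z$
with $(x,z),(y,z)\in F$ contains no box. By Cauchy--Schwarz and induction,
\[
(|F|/N^j)^2\leq\Pb\big[(x,z),(y,z)\in F\big]
\leq N^{-1}+2N^{-2^{2-j}}\leq4N^{-2^{2-j}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:box}
Let $s\geq1$, and let $\cP$ be a family of more than $2n^{\ell s-\delta s}$
subsets of $V$, each of size $\ell s$. Then there are a set $U$ and distinct
members $P_1,\dots,P_r\subseteq U$ of $\cP$ such that each $U\setminus P_i$ is
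contained in a member of $\cP$. If $s=1$, we may require
$U\setminus P_i\in\cP$.
\end{corollary}

\begin{proof}
Let $\Omega=\binom Vs$, and let $F\subseteq\Omega^\ell$ consist of the tuples
whose union belongs to $\cP$. Then $|F|\geq|\cP|>2|\Omega|^{\ell-\delta}$, so
$F$ contains a box $\{A_1,B_1\}\times\dots\times\{A_\ell,B_\ell\}$. The entries
of a tuple in $F$ are pairwise disjoint. Hence the $\ell$ sets $A_j\cup B_j$ are
pairwise disjoint, although $A_j$ may meet $B_j$. Let $U$ be their union. The
$2^\ell\geq r$ tuples of the box give distinct members $P$ of $\cP$, and
$U\setminus P$ lies in the member given by the opposite choice in every
coordinate. If $s=1$, then $U\setminus P$ equals that member.
\end{proof}

Note that $U$ lies in the union of two members of $\cP$.

A family of distinct sets is a \emph{sunflower} if all its pairwise
intersections equal one set, called the \emph{kernel}.

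\begin{theorem}[Erd\H{o}s and Rado~\cite{ER}]\label{thm:ER}
Every family of more than $m!\,(r-1)^m$ sets of size $m$ contains a sunflower
with $r$ members.
\end{theorem}

The idea of the next proof, to count matchings on a common vertex set, is from
\cite[Lemma~1]{MV}; see \cite[Lemma~2.7]{Kim} for general $r$. We gain by
recording that each edge of the matching meets a small set, as is also done for
linear hypergraphs in \cite{JST}.

\begin{lemma}\label{lem:cover}
Suppose that $k\geq4$ or $r=2$. Let $H$ be an $n$-vertex $k$-uniform hypergraph
with no $r$-regular subgraph and with $|H|\leq n^{k-1}$. For real $t\geq1$, let
$T_t:=\{x\in V: d(x)>n^{k-1}/t\}$. Then $|T_t|\leq kt$, and only
$O(t^{-1/3}n^{k-1})$ edges avoid $T_t$.
\end{lemma}

\begin{proof}
The bound on $|T_t|$ follows by summing degrees. Let $G_t$ consist of the edges
that avoid $T_t$ but meet $T_{2t}$. Every edge avoiding $T_t$ belongs to
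$G_{2^it}$ for some $i\geq0$. By summing a geometric series, it therefore
suffices to prove that $|G_t|=O(t^{-1/3}n^{k-1})$ for all $t\geq1$.

The maximum degree of $G_t$ is at most $\Delta:=n^{k-1}/t$. Put
$m:=\lfloor|G_t|/(2k\Delta)\rfloor$. We will show that $m=O(t^{2/3})$, which
gives $|G_t|<2k(m+1)\Delta=O(t^{-1/3}n^{k-1})$. We may assume that $m\geq1$.

Choose $m$ disjoint edges of $G_t$ one at a time. At least
$|G_t|-km\Delta\geq m\Delta$ edges are available at each step, so $G_t$ has at
least $(m\Delta)^m/m!\geq\Delta^m$ matchings of size $m$. Each covers a set of
$km$ vertices, at least $m$ of which lie in $T_{2t}$. The number of such sets is
at most
\[
\binom{|T_{2t}|}{m}\binom{n}{(k-1)m}
\leq\Big(\frac{6kt}{m}\Big)^m\Big(\frac{3n}{m}\Big)^{(k-1)m}.
\]

Regard the matchings that cover one given set as $m$-sets of edges. No $r$ of
them form a sunflower, since deleting the kernel would leave $r$ nonempty
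edge-disjoint matchings covering the same vertices, and their union would be
$r$-regular. If $r=2$, there is thus at most one such matching. If $k\geq4$,
there are at most $(rm)^m$ by Theorem~\ref{thm:ER}. In both cases there are at
most $(rm^{k-3})^m$. Taking $m$th roots, we obtain
\[
\frac{n^{k-1}}{t}=\Delta\leq
\frac{6kt}{m}\Big(\frac{3n}{m}\Big)^{k-1}rm^{k-3}
=O\Big(\frac{t\,n^{k-1}}{m^3}\Big).
\]
Hence $m=O(t^{2/3})$, as required.
\end{proof}

\section{Approximate number of edges of $H$}\label{sec:size}

Here we prove the first part of Theorem~\ref{thm:asym}. We may assume that
$|H|\leq n^{k-1}$, since otherwise a subgraph with exactly $n^{k-1}$ edges would
already violate the claimed bound. Lemma~\ref{lem:cover} with $t=n^{3\gamma}$
gives a set $T$ of $O(n^{3\gamma})$ vertices meeting all but
$O(n^{k-1-\gamma})$ edges. By adding a vertex if necessary, we take $T$ to be
nonempty.

We say that a $k$-tuple of vertices is in $H$ if its entries are distinct and
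form an edge. All random tuples below are uniform and independent. For $x\in T$
and $h\in V^\ell$, define
\[
\varphi_x(h):=\Pb\big[(x,h,a)\in H\big],
\qquad\text{where $a\in V^{k-1-\ell}$ is random.}
\]
For random $h$ we have $\E\,\varphi_x(h)=(k-1)!\,d(x)/n^{k-1}$. So the choice of
$T$ gives
\begin{equation}\label{eq:rho}
\rho:=\frac{(k-1)!\,|H|}{n^{k-1}}
\leq\E\sum_{x\in T}\varphi_x(h)+O(n^{-\gamma}).
\end{equation}
Let $c(h)$ be a vertex $x\in T$ maximizing $\varphi_x(h)$, and let
\[
\psi(h):=\sum_{x\in T\setminus\{c(h)\}}\varphi_x(h).
\]
The next claim says that $c(h)$ accounts for nearly the whole sum in
\eqref{eq:rho}.

\begin{claim}\label{cl:psi}
$\E\,\psi(h)=O(n^{-\gamma})$.
\end{claim}

\begin{proof}
Fix distinct $x,y\in T$. Then $\E\,\varphi_x(h)\varphi_y(h)$ is the probability
that both $(x,h,a)$ and $(y,h,a')$ are in $H$, for random $h,a,a'$. With
probability $1-O(1/n)$ the entries of $(x,a,y,a')$ are all distinct. Fix such
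$a,a'$, and let $X$ and $Y$ be the sets of entries of $(x,a)$ and $(y,a')$. By
Corollary~\ref{cor:box} with $s=1$ and Observation~\ref{obs:swap}, at most
$2n^{\ell-\delta}$ sets $P$ of size $\ell$ satisfy $X\cup P\in H$ and
$Y\cup P\in H$. As $\delta\leq1$, it follows that
\[
\E\,\varphi_x(h)\varphi_y(h)=O(n^{-\delta}).
\]
Now expand $\psi(h)^2$, and bound each square $\varphi_x(h)^2$ by
$\varphi_x(h)\varphi_{c(h)}(h)$. This gives
\[
(\E\,\psi(h))^2\leq\E\,\psi(h)^2
\leq\sum_{\substack{x,y\in T\\ x\neq y}}\E\,\varphi_x(h)\varphi_y(h)
=O(n^{6\gamma-\delta})=O(n^{-2\gamma}).\qedhere
\]
\end{proof}

By \eqref{eq:rho} and Claim~\ref{cl:psi},
\begin{equation}\label{eq:main}
\rho\leq\E\,\varphi_{c(h)}(h)+O(n^{-\gamma})\leq1+O(n^{-\gamma}).
\end{equation}
Since $n^{k-1}/(k-1)!=(1+O(1/n))\binom{n-1}{k-1}$, the first part of
Theorem~\ref{thm:asym} follows.

\section{Structure of a nearly extremal $H$}\label{sec:structure}

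We now prove the second part of Theorem~\ref{thm:asym} by showing that $c$ is
nearly constant. The first part shows that $|H|\leq n^{k-1}$, so the notation
and estimates of Section~\ref{sec:size} apply to $H$.

As $k-1\geq2\ell$, a random tuple $f\in V^{k-1}$ can be written as $f=(h,h',g)$
with $h,h'\in V^\ell$. Let $A$ be the event that $(c(h),f)\in H$. By
\eqref{eq:main},
\[
\Pb[A]=\E\,\varphi_{c(h)}(h)\geq\rho-O(n^{-\gamma}).
\]
If $A$ holds and $c(h)\neq c(h')$, then $(x,f)\in H$ for some
$x\in T\setminus\{c(h')\}$. Conditioning on $h'$, we see that the latter event
has probability at most $\E\,\psi(h')=O(n^{-\gamma})$. Therefore
$\Pb[c(h)=c(h')]\geq\rho-O(n^{-\gamma})$. Since $h$ and $h'$ are independent,
some vertex $v$ satisfies $\Pb[c(h)=v]\geq\rho-O(n^{-\gamma})$. Then
\[
\frac{(k-1)!\,d(v)}{n^{k-1}}=\Pb[(v,f)\in H]
\geq\Pb[A\text{ and }c(h)=v]\geq2\rho-1-O(n^{-\gamma}).
\]
By hypothesis $\rho\geq1-\varepsilon-O(1/n)$, so
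$d(v)\geq(1-2\varepsilon-O(n^{-\gamma}))\binom{n-1}{k-1}$. This completes the
proof of Theorem~\ref{thm:asym}.\qed

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

A full $k$-star has no $r$-regular subgraph, because such a subgraph would have
exactly $r$ edges, all containing every covered vertex. Suppose now that $H$ has
no $r$-regular subgraph and that $|H|\geq\binom{n-1}{k-1}$. We must show that
$H$ is a full $k$-star. Put
\[
k':=k/r,\qquad s:=2^{\ell-1}+1,\qquad b:=\ell s,\qquad q:=2^{\ell+2}+1,
\]
so that $\delta s>1$, $\gamma q>1$ and $k'\geq qb$.

Let $v$ be the vertex given by Theorem~\ref{thm:asym} with $\varepsilon=0$, and
let $W:=V\setminus\{v\}$. Define
\[
H^*:=\{e\in H: v\notin e\},\qquad
M:=\Big\{f\in\binom{W}{k-1}: f\cup\{v\}\notin H\Big\},\qquad
\mu:=|M|\Big/\binom{n-1}{k-1}.
\]
Then $|H^*|\geq|M|$ and $\mu=O(n^{-\gamma})$.

For $0\leq j\leq k-1$, call a $j$-subset of $W$ \emph{bad} if it lies in more
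than $\frac1{2r}\binom{n-1-j}{k-1-j}$ members of $M$, and \emph{good} otherwise.
(Similar notions are used in \cite{Kim} for triples and in \cite{HMY} for sets
of all sizes.) On average a $j$-subset of $W$ lies in
$\mu\binom{n-1-j}{k-1-j}$ members of $M$, so
\begin{equation}\label{eq:bad}
\text{there are at most $2r\mu n^j$ bad $j$-sets.}
\end{equation}

\begin{claim}\label{cl:extend}
Let $Z\subseteq W$ with $|Z|\leq2k$, and let $Q_1,\dots,Q_r\subseteq Z$ be good
sets of equal size. Then some set $Y$ containing $v$ and disjoint from $Z$
satisfies $Y\cup Q_i\in H$ for all $i$.
\end{claim}

\begin{proof}
Let $j=|Q_1|$. There are $(1-o(1))\binom{n-1-j}{k-1-j}$ sets
$S\subseteq W\setminus Z$ of size $k-1-j$. At most
$\frac12\binom{n-1-j}{k-1-j}$ of them satisfy $S\cup Q_i\in M$ for some $i$.
Take any other $S$, and let $Y=S\cup\{v\}$.
\end{proof}

The next claim uses the configuration of \cite[Observation~5.1]{Kim}.

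\begin{claim}\label{cl:contains}
Every edge of $H^*$ contains a bad set of size $k-k'$.
\end{claim}

\begin{proof}
Partition $e\in H^*$ into sets $e_1,\dots,e_r$ of size $k'$. If every
$e\setminus e_i$ is good, Claim~\ref{cl:extend} with $Z=e$ gives $r$ edges
$Y\cup(e\setminus e_i)$. Together with $e$ they cover each vertex of $Y\cup e$
exactly $r$ times, a contradiction.
\end{proof}

\begin{claim}\label{cl:degree}
Every $(k-k')$-set $D\subseteq W$ lies in $o(n^{k'-1})$ edges of $H^*$,
uniformly in $D$.
\end{claim}

\begin{proof}
Call a $b$-subset of $W$ \emph{clean} if all its subsets are good. By
\eqref{eq:bad}, only $O(n^{b-\gamma})$ of the $b$-subsets of $W$ are not clean.

We first show that for each $(k-b)$-set $X\subseteq W$, at most
$2n^{b-\delta s}$ clean sets $P$ satisfy $X\cup P\in H^*$. Otherwise,
Corollary~\ref{cor:box} gives a set $U\subseteq W\setminus X$ with $|U|\leq2b$
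and $r$ such sets $P_1,\dots,P_r\subseteq U$ for which each $U\setminus P_i$
lies in a clean set. The sets $U\setminus P_i$ are therefore good, and they have
equal size. Claim~\ref{cl:extend} with $Z=X\cup U$ gives a set $Y$, disjoint
from $X\cup U$, with $Y\cup(U\setminus P_i)\in H$ for all $i$. By
Observation~\ref{obs:swap}, $H$ has an $r$-regular subgraph, a contradiction.

Now consider the edges $e\in H^*$ containing $D$. If $e\setminus D$ contains a
clean set $P$, there are at most $n^{k'-b}$ choices for $X=e\setminus P$, and
then at most $2n^{b-\delta s}$ for $P$. If it does not, then $e\setminus D$
contains $q$ disjoint $b$-sets that are not clean, because $k'\geq qb$. This
leaves $O\big((n^{b-\gamma})^q\,n^{k'-qb}\big)$ choices for $e$. In total there
are $O(n^{k'-\delta s}+n^{k'-\gamma q})=o(n^{k'-1})$ such edges.
\end{proof}

Combining \eqref{eq:bad} with Claims~\ref{cl:contains} and~\ref{cl:degree}, we
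find for large $n$ that
\[
|M|\leq|H^*|\leq2r\mu n^{k-k'}\cdot o(n^{k'-1})
\leq\frac{\mu}{2}\binom{n-1}{k-1}=\frac{|M|}{2}.
\]
Thus $M$ and $H^*$ are both empty, and $H$ is the full $k$-star with center
$v$.\qed

\section{What remains when $k$ is small?}\label{sec:remarks}

Kim \cite[Question~6.5]{Kim} asked for the least $r=r(k)$ for which the bound
$(1+o(1))\binom{n-1}{k-1}$ fails, and showed that
$k\leq r(k)\leq2\binom{2k-2}{k-2}+1$. Theorem~\ref{thm:asym} gives
$r(k)>2^{k-1}$ for $k\geq4$. Hence $r(k)$ is exponential in $k$, but the rate of
growth is undetermined.

Theorem~\ref{thm:exact} needs $k$ to be at least of order $r^3\log r$. For $r=2$
it is weaker than the theorem of \cite{MV}, which covers every even $k\geq4$.
Our argument does not decide the following question, for which Kim suggested a
positive answer.

\begin{question}[\cite{Kim}]
Does the conclusion of Theorem~\ref{thm:exact} hold whenever $r\mid k$ and
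$k\geq2r$?
\end{question}

Finally, Kim proposed to reach the case $r\geq5$ through a conjectured
$O(n^{k-1})$ bound for hypergraphs without $r$ pairs of disjoint edges having
the same union \cite[Conjecture~6.2]{Kim}. Our proof avoids that conjecture and
does not settle it.

\end{document}
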